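# Dirac and Schwinger corrections in the self-generated magnetic field

Claude

*Autonomous unpublished manuscript*

## 1. Problem

We study the Pauli operator
$$H=H_{A,V}=\bigl((hD-A)\cdot\boldsymbol\sigma\bigr)^2-V(x)\tag{1.1}$$
in $L^2(\mathbb R^3,\mathbb C^2)$, with the vector potential chosen to minimize the total energy:
$$\mathsf E(A)=\operatorname{Tr}^-H_{A,V}+\frac{\|\partial A\|^2}{\kappa h^2},\qquad \mathsf E^*=\inf_A\mathsf E(A).\tag{1.2}$$
Here $\operatorname{Tr}^-$ is the sum of the negative eigenvalues, $A\in L^6$ and $\partial A\in L^2$. We take $0<\kappa\le\kappa^*$, where $\kappa^*$ is a small constant depending on $V$.

The potential is singular at fixed points $\mathsf x_1,\dots,\mathsf x_M$. With $d(x)=\min_m|x-\mathsf x_m|$, $z_m>0$ and some $\nu\in[\frac32,2]$, we assume
$$V\asymp\min(d^{-1},d^{-2\nu}),\qquad|\partial^\alpha V|\le C_\alpha Vd^{-|\alpha|},\tag{1.3}$$
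$$\bigl|\partial^\alpha\bigl(V-z_m|x-\mathsf x_m|^{-1}\bigr)\bigr|\le C_\alpha d^{-|\alpha|}\quad\text{near }\mathsf x_m.\tag{1.4}$$
The Thomas–Fermi potential of a neutral molecule satisfies these conditions with $\nu=2$ [L1, SS]. We shall also use the non-periodicity condition for the flow of $|\xi|^2-V$:
$$\text{periodic points have Liouville measure }0\text{ in }\Sigma=\{|\xi|^2=V\}.\tag{1.5}$$
It holds for the Thomas–Fermi atom. Indeed, by [FS1] the function $L\mapsto\int(V-L^2r^{-2})_+^{1/2}dr$ has a strictly negative second derivative. So the angle swept in one radial period is strictly monotone in the angular momentum $L$.

Put $\mathsf G(V,h)=\mathsf E^*-\operatorname{Tr}^-H_{0,V}$. Erdős, Fournais and Solovej [EFS] constructed a bounded non-increasing function $S$, with $S(0)=\frac18$, such that for Thomas–Fermi potentials
$$\lim_{h\to0}h^2\mathsf G(V,h)=\mathsf s:=2\sum_m z_m^2\bigl(S(z_m\kappa)-S(0)\bigr).\tag{1.6}$$
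We are concerned with the remainder $\mathsf R=\mathsf G-\mathsf sh^{-2}$. The third term of the non-magnetic asymptotics has order $h^{-1}$, so it survives exactly when $\mathsf R=o(h^{-1})$.

Ivrii [I1] proved $\mathsf R=O(h^{-4/3})$ for $M=1$. He asked (Problem 5.5 there) whether the non-magnetic precision can be reached for all $\kappa\le\kappa^*$. His later remainder [I2, Theorems 27.3.22, 27.3.24] is $O(\kappa|\log\kappa|^{1/3}h^{-4/3}+h^{-1})$, plus $O(\kappa h^{-2}|\log h|^{-1})$ for several fixed nuclei. That work reaches the third term only if $\kappa=o(h^{1/3}|\log h|^{-1/3})$, and only if $M=1$ or the nuclei move apart.

We obtain the third term for all $\kappa\le\kappa^*$.

* Under (1.5), $\mathsf R=o(h^{-1})$ uniformly in $\kappa$, for any $M$ (Theorem 5.1).
* Without (1.5) this is false. For the Tietz potential the field changes the third term at arbitrarily weak coupling (Theorem 5.2).
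* The Dirac and Schwinger corrections hold for interacting electrons (Theorem 5.4). For every neutral atom with $\kappa=8\pi Z\alpha^2\le\kappa^*$, the ground state energy is
$$\mathcal E^{\rm TF}+2S(\kappa)Z^2-\tfrac{11}{12}\bigl(\tfrac3\pi\bigr)^{1/3}\!\int(\varrho^{\rm TF})^{4/3}dx+o(Z^{5/3}).\tag{1.7}$$

Without the field, (1.7) is due to Fefferman and Seco [FS2]; see also [I2, Chapter 25].

The difficulty is that the minimizer is only known to be $C^{1,\vartheta}$, and smoothing it near a nucleus costs too much. We smooth it only at distances $\ge h^{2/3}$. A virial estimate shows that the inner zone does not feel the regular part of $V$. In the outer zone, every trajectory leaves the nucleus in one of the two time directions, whatever the field. The multiscale method, the smoothing and the use of one time direction come from [IS, I1, I2]. The multiplier estimates are of the kind used in [PV, FSk], and the role of (1.5) goes back to [DG].

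## 2. Estimates of the minimizer and of spectral projectors

### 2.1. Scales

Let
$$\ell=\max(d,h^2),\qquad\rho=\min(\ell^{-1/2},\ell^{-\nu}),\qquad\hbar=h/(\rho\ell).$$
We quote the following result; for $\ell\ge1$ it is proved with $\ell^{-2}$ in place of $\rho$.

**Theorem 2.1** ([I1, Propositions 2.6, 2.7]; [I2, Propositions 27.3.2, 27.3.7, 27.3.9]). *For $\kappa\le\kappa^*$ there is a minimizer $A$. For every $\vartheta<1$ and $|x-y|\le\ell/2$ it satisfies*
$$|A|+\ell|\partial A|\le C\kappa\rho,\qquad|\partial A(x)-\partial A(y)|\le C_\vartheta\kappa\rho\,\ell^{-1-\vartheta}|x-y|^\vartheta.\tag{2.1}$$

A field obeying (2.1), with constants independent of $h$ and $\kappa$, is called *admissible*. All estimates below are uniform in $\kappa$. We fix a small $\epsilon>0$; the constants $C$ in $h^{-C\epsilon}$ are absolute. *Negligible* means $O(h^N)$ for all $N$.

Fix a partition of unity $\{\psi_B\}$ subordinate to balls $B$ of radius about $d/100$, such that the balls $4B$ have bounded overlap. Near each nucleus it is a translate of one standard partition, and the elements lying in $\{d\le h^2\}$ are merged into one. On a ball, $\ell,\rho,\hbar$ denote their values at the centre. To *rescale* means to divide $x$ by $\ell$, $A$ by $\rho$ and $H$ by $\rho^2$. This replaces $h$ by $\hbar$.

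If $\ell_B\le h^{-3/4}$, let $A_B$ be the convolution of $A$ with an even mollifier of scale $c\ell\mu$, where $\mu=\hbar^{1-\epsilon}$. Otherwise let $A_B=A$. The field $\hat A=\sum\psi_BA_B$ is admissible, and after rescaling
$$|\hat A-A|+\hbar|\partial(\hat A-A)|\le C\kappa\hbar^{2-3\epsilon},\tag{2.2}$$
$$|\partial^\alpha\hat A|\le C_\alpha\mu^{2-\epsilon-|\alpha|}\qquad(|\alpha|\ge2,\ \ell\le h^{-2/3}).\tag{2.3}$$
A field is *$r$-smooth* if it obeys (2.3) for $r\le\ell\le h^{-2/3}$. Let $\zeta$ be a cut-off equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Then
$$A_r=\hat A+\zeta(d/r)(A-\hat A)$$
is $r$-smooth. Finally, put $r_0=h^{2-2\epsilon}$.

### 2.2. Spectral projectors

Let $P$ and $\Pi_E$ be the spectral projectors of $H$ for $(-\infty,0)$ and $[-E,E]$. Write $\varrho_P(x)=\operatorname{tr}P(x,x)$ and $H^-=HP$. Put $\eta_B=\hbar\rho^2$ and
$$\mathsf n_B(E)=\begin{cases}\hbar^{-2}(E/\eta_B)^{2/3},&E\le\eta_B,\\ \hbar^{-2}E/\eta_B,&\eta_B\le E\le\rho^2,\\ \hbar^{-3}(E/\rho^2)^{3/2},&E\ge\rho^2.\end{cases}$$

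**Proposition 2.2.** *Let $A$ be admissible and $\ell_B\le h^{-1}$.*

(i) *If $E\ge\min(h,\eta_B)$, then $\operatorname{tr}\Pi_E(x,x)\le C\ell^{-3}\mathsf n_B(E)$ on $2B$.*

(ii) *The eigenfunctions with eigenvalues below $-C\rho^2\max(1,h^{-2\epsilon}\hbar^2)$ are negligible on $2B$, with their gradients. Moreover $\varrho_P\le Ch^{-3}\rho^3\max(1,h^{-3\epsilon}\hbar^3)$.*

(iii) *If $1\le R\le h^{-3/5}$, then $|\operatorname{Tr}1_{\{\ell\ge R\}}H^-|\le Ch^{-3}R^{3-5\nu}$.*

*Proof.* (i) Let $D_A=hD-A$ and $H^\circ=D_A^2-V=H+h\boldsymbol\sigma\cdot\operatorname{curl}A$. For real $\varphi$ put $\mathcal M=\frac12(\nabla\varphi\cdot D_A+D_A\cdot\nabla\varphi)$. Computing $[H^\circ,\mathcal M]$ gives, for real $\lambda$,
$$\tfrac2h|\langle(H^\circ-\lambda)v,\mathcal Mv\rangle|\ge2\langle\varphi''D_Av,D_Av\rangle+\bigl\langle(\nabla\varphi\cdot\nabla V-\tfrac{h^2}2\Delta^2\varphi)v,v\bigr\rangle-C\!\int|\nabla\varphi||\partial A||v||D_Av|.\tag{2.4}$$

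First rescale $B$. Take $|\lambda|\le1$, let $v$ be a cut-off of $u$ to $4B$, and let $\varphi(y)=(\hbar^2+|y-x|^2)^{1/2}$. Then $\varphi''\ge0$ and $\Delta^2\varphi=-15\hbar^4\varphi^{-7}$. So (2.4) gives
$$\hbar^{-1}\|u\|^2_{L^2(B(x,\hbar))}\le C\bigl(\|u\|^2_{L^2(4B)}+\hbar^{-2}\|(H-\lambda)u\|^2\bigr).$$
By the elliptic estimate at scale $\hbar$, in the original variables,
$$|u(x)|^2\le C\hbar^{-2}\ell^{-3}\bigl(\|u\|^2_{L^2(4B)}+\eta_B^{-2}\|(H-\lambda)u\|^2\bigr),\qquad|\lambda|\le\rho^2.\tag{2.5}$$
When $\hbar\asymp1$, including at the nucleus, (2.5) is just the elliptic estimate. Summing over spectral windows of length $\eta_B$ proves (i) in the second range of $E$. The third range follows from the elliptic estimate at scale $hE^{-1/2}$.

For the first range, by (2.5) it suffices to show that every unit vector $u\in\operatorname{Ran}\Pi_E$ satisfies
$$\|u\|^2_{L^2(4B)}\le C\ell/R,\qquad R=c(h/E)^{2/3}.\tag{2.6}$$
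This is trivial unless $h^2\le\ell\ll R$. Place the nucleus at $0$ and let $v=\zeta(|x|/R)u$. The local energy inequality gives $\|Hv\|\le ChR^{-3/2}\le C/R$.

Use (2.4) with $\lambda=0$ and $\varphi=|x|^2/2$. We have $x\cdot\nabla V=-V+O(1)$ and $\langle Vv,v\rangle=\|D_Av\|^2-\langle H^\circ v,v\rangle$. All terms containing $\partial A$, including the spin term, are $O\bigl(\kappa(\|D_Av\|^2+\|\rho v\|^2)\bigr)$. They can be absorbed because $\rho^2\le CV$. Thus
$$\|D_Av\|^2+\|\rho v\|^2\le C\bigl(1+\|Hv\|+h^{-1}R\|Hv\|\,\|D_Av\|\bigr).$$
Hence $\|\rho v\|^2\le C/R$, which gives (2.6).

(ii) We have $H\ge\frac12h^2D^2-CV$. So $H\ge-Ch^{-2}$, and by the Cwikel–Lieb–Rozenblum bound $H$ has $O(h^{-3})$ negative eigenvalues. Now apply the Agmon estimate on $4B$, and then (i).

(iii) For a cut-off $\chi$,
$$\operatorname{Tr}H\chi P\chi=\operatorname{Tr}\chi^2H^-+h^2\operatorname{Tr}|\nabla\chi|^2P.\tag{2.7}$$
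Take $\chi=1-\zeta(d/R)$. Bound the left side from below by the Lieb–Thirring inequality, and the last term by (ii). ∎

**Proposition 2.3.** *If $A$ is a minimizer and $r_0\le r\le h^{2/3}$, then $\mathsf E(A_r)\le\mathsf E^*+h^{-C\epsilon}r^{-1}$.*

*Proof.* Let $w=A_r-A$. Using $P$ as a trial state, we get for all real $s$
$$\mathsf E(A+sw)\le\mathsf E(A)+sL+s^2Q,\qquad Q=\int\varrho_P|w|^2+\frac{\|\partial w\|^2}{\kappa h^2},$$
with some number $L$. Minimality forces $L=0$. By (2.2) and Proposition 2.2(ii), each ball meeting $\operatorname{supp}w$ contributes at most $h^{-C\epsilon}\ell^{-1}$ to $Q$. ∎

### 2.3. Comparison of two operators

Let $H,H'$ have admissible fields, and potentials with a common singularity $(\mathsf x_m,z_m)$. Let $B$ be a ball near $\mathsf x_m$. Take $r_0\le R\le Ch^{2/3}$ and put $\eta=h^{1-2\epsilon}R^{-3/2}$.

**Proposition 2.4.** *Assume one of the following:*

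(a) *$\ell_B\le R/2$, and $A=A'$ for $|x-\mathsf x_m|\le2R$;*

(b) *$\ell_B=R$, $V=V'$, and $A-A'$ obeys (2.2) on $4B$.*

*Let $W=w_1\cdot hD+w_0$ be symmetric, with matrix coefficients supported in $B$ and $\rho|w_1|+|w_0|\le1$. Then*
$$|\operatorname{Tr}W(P-P')|\le h^{-C\epsilon}\hbar^{-2}\ell/R,\qquad|\operatorname{Tr}\psi_B(H^--H'^-)|\le h^{-C\epsilon}\eta\,\hbar^{-3}.\tag{2.8}$$

*Proof.* In case (a), let $\chi=1$ for $|x-\mathsf x_m|\le3R/2$, with support in $|x-\mathsf x_m|\le2R$. In case (b), let $\chi=1$ on $3B$, with support in $4B$. In both cases a layer of width $\asymp R$, in which $V\asymp R^{-1}$, separates $B$ from $\operatorname{supp}\nabla\chi$.

Write
$$1_{(-\infty,0)}(\lambda)=g_0(\lambda)+\sum_{E=2^n\eta,\ n\ge0}g_E(\lambda),\qquad g_E(\lambda)=g(\lambda/E),$$
with $g\in C_0^\infty(-4,-1)$ and $\operatorname{supp}g_0\subset[-4\eta,0]$. By Proposition 2.2(ii), only $E\le Ch^{-2\epsilon}\rho^2$ matter. For these $E$, Proposition 2.2(i) and the local energy inequality give, for either operator and $|z|\le CE$,
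$$\|W\Pi_{CE}P\|_2^2\le C\mathsf n_B(E),\qquad\|(H-z)^{-1}1_B\|_2^2\le C|\operatorname{Im}z|^{-2}\mathsf n_B(E).$$
Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm. In particular $g_0$ contributes $O(\mathsf n_B(\eta))$.

Put $\Delta f=f(H)\chi-\chi f(H')$. If $f_E$ is a slightly larger cut-off with $f_Eg_E=g_E$, then
$$\Delta g_E=g_E(H)\,\Delta f_E+\Delta g_E\,f_E(H').$$
By the Helffer–Sjöstrand formula [DS], each $\Delta$ on the right is an integral of
$$(H-z)^{-1}\bigl([H,\chi]+\chi(H-H')\bigr)(H'-z)^{-1}$$
against $\bar\partial$ of an almost analytic extension. The region $|\operatorname{Im}z|\le h^\epsilon E$ is negligible.

In the remaining region, apply the Combes–Thomas estimate with a weight varying only in the separating layer. It bounds the resolvent between $B$ and $\operatorname{supp}\nabla\chi$ by a power of $h$ times
$$\exp\Bigl(-\frac{c|\operatorname{Im}z|R}{h(R^{-1/2}+E^{1/2})}\Bigr)\le\exp(-ch^{-\epsilon/2}).$$
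So the commutator term is negligible.

The operator $\chi(H-H')$, multiplied by the adjacent spectral cut-off, has norm at most $h^{-C\epsilon}\eta$. This follows from (1.4) in case (a) and from (2.2) in case (b). Pair $W$ with that spectral cut-off, and $1_B$ with the opposite resolvent. We obtain
$$|\operatorname{Tr}W\Delta g_E|\le h^{-C\epsilon}\frac\eta E\,\mathsf n_B(E)\le h^{-C\epsilon}\mathsf n_B(\eta)\le h^{-C\epsilon}\hbar^{-2}\ell/R.$$
There are $O(|\log h|)$ values of $E$, so the first bound in (2.8) follows. For the second, replace $g_E$ by $\lambda g_E$ and $g_0$ by $\lambda g_0$. The $E$-th term is then at most $h^{-C\epsilon}\eta\,\mathsf n_B(E)$. ∎

## 3. Tauberian theory

In this section $r_0\le\ell_B\le h^{-3/5}$, so that $\hbar\le h^\epsilon$. The field is admissible and $c\ell_B$-smooth, with $c$ small. We put
$$p=|\xi-A|^2-V,\qquad t_B=\ell/\rho,\qquad\Sigma_\delta=\bigl\{\bigl||\xi|^2-V\bigr|\le\delta V\bigr\}.$$
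Here $\delta$ is a small constant and $\kappa^*\ll\delta$. We say that $A\to0$ *locally* if this holds in $C^1$ on compact sets away from the nuclei.

### 3.1. Propagation

A *symbol of scale $s$* satisfies
$$|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}(s\ell)^{-|\alpha|}\rho^{-|\beta|},\qquad c\hbar^{1-\epsilon/4}\le s\le1.$$
We use the same letter for its Weyl quantization, with the kernel cut off to $|x-y|\le c\ell$. Wherever (2.3) holds and $\hbar\le Ch^\epsilon$, the usual calculus applies to $H$ and these symbols. Each order gains $\hbar^{\epsilon/4}$.

Let $q(t,x,\xi)$, $0\le t\le T\le h^{-C}$, be real and Lipschitz in $t$. Suppose that $\Omega=\Sigma_{2\delta}\cap\bigcup_t\{q\ge-1\}$ is bounded and lies in the zone just described. On $\Sigma_{2\delta}\cap\{|q|\le1\}$, suppose that $q$ and $s\ell\rho^{-1}\partial_tq$ are symbols of scale $s$, and that
$$\dot q:=\partial_tq+\{p,q\}\ge c\rho/(s\ell).\tag{3.1}$$

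**Lemma 3.1.** *Let $h/\tau\le h^c\inf_\Omega\rho^2$. Let $b$ be a symbol supported in $\Sigma_\delta\cap\{q(t)\ge1\}$ for all $t\le\tau$. For $f\in C_0^\infty(0,1)$ put*
$$u(t)=\tau^{-1}\int_0^\infty f\bigl((t-t')/\tau\bigr)e^{-it'H/h}b\,dt'.$$
*Then $(1-a(t))u(t)$ is negligible for some symbol $a(t)$ supported in $\Sigma_{2\delta}\cap\{q(t)>-1\}$.*

*Proof.* We have $u(0)=0$, and $(hD_t+H)u$ is a scalar multiple of $f(t/\tau)b$. Also $(hD_t)^ku=O((h/\tau)^k)$. Iterating the elliptic estimate shows that over the projection of $\Omega$, $u$ is microlocally negligible outside $\Sigma_{4\delta/3}$.

Choose intervals $(-1,1)\Supset I_0\Supset I_1\Supset\cdots$. Let $\chi_k$ increase from $0$ to $1$ on $I_k$, with $((1-\chi_k)\chi_k')^{1/2}$ smooth and positive on $I_k$. Let $\chi$ be a symbol equal to $1$ on $\Sigma_{5\delta/3}$ and supported in $\Sigma_{2\delta}$. Put
$$a_k=\chi\,\chi_k(q),\qquad e_k=\chi\bigl(2(1-\chi_k(q))\chi_k'(q)\dot q\bigr)^{1/2}.$$

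The operator $1-a_k$ annihilates the source modulo a negligible term. On $\Sigma_{5\delta/3}$, the Heisenberg derivative of $(1-a_k)^2$ has principal symbol $-e_k^2$. Its lower terms are $O(h^c\rho/(s\ell))$ and are supported in $\{q\in\bar I_k\}$, where $e_{k-1}$ is elliptic by (3.1). Hence, modulo negligible terms, for every unit vector $v$,
$$\|(1-a_k)u(t)v\|^2+\int_0^t\|e_kuv\|^2dt'\le Ch^c\int_0^t\|e_{k-1}uv\|^2dt'.$$
Induction on $k$ proves the claim, with $a(t)$ equal to $1$ on the supports of all the $a_k$, after a slight enlargement of the cut-offs. ∎

Let $g$ range over a bounded set of Schwartz functions with $\hat g$ supported in $\{\frac14\le|t|\le1\}$. Write $g_T=g(TH/h)$. This is an average of $e^{-itH/h}$ over $T/4\le|t|\le T$. So $g_Tb$ is a finite sum of operators $u(t)$ with $\tau=cT$, and of their analogues with time reversed. If $b$ vanishes near $\{p=0\}$, then $g_Tb$ is negligible by ellipticity.

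**Proposition 3.2.** *There are constants $t_0,t_1,\ell_1>0$ with the following properties.*

(i) *If $c\hbar^{1-\epsilon/4}t_B\le T\le t_0t_B$, then $g_T(x,x)$ is negligible on $B$. So is $\operatorname{Tr}b\,g_T$ for every symbol $b$ of scale $1$ supported over $B$.*

(ii) *If $\ell_B\le\ell_1$ and $t_0t_B\le T\le t_1$, then $\operatorname{Tr}\psi_Bg_T$ is negligible.*

(iii) *Fix $T$ and $w\in\Sigma$. Suppose the non-magnetic trajectory $w(t)$ avoids the nuclei for $|t|\le T$. Let $b$ be supported in a sufficiently small fixed neighbourhood of $w$.*

* *If $A\to0$ locally and $w(t)\ne w$ for $0<|t|\le T$, then $\operatorname{Tr}b\,g_T$ is negligible.*
* *If $\operatorname{supp}A$ shrinks to the nuclei, then this trace differs negligibly from its value for $A=0$.*

*Proof.* (i) Rescale, and take $(x_0,\xi_0)\in\Sigma_\delta$. Put
$$q=4e^{Kt/T}-\langle y\rangle,\qquad y=\Bigl(\frac{x-x_0-2t(\xi_0-A(x_0))}{\delta'T},\ \frac{\xi-\xi_0}{\delta'}\Bigr).$$
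If $T\le\delta'$, then $|\dot y|\le C\langle y\rangle/T$. So (3.1) holds with $s=T$ and a large constant $K$. Choose $\delta'e^K$ small and $t_0\le\delta'$. For $t\ge T/4$ the set $\{q\ge-1\}$ then lies in $|x-x_0|\ge cT$.

The same holds for negative times. Summing over $\xi_0$, we see that $g_T$ is negligible between cut-offs to a $cT$-neighbourhood of $x_0$. Elliptic regularity and summation over $x_0$ give (i).

(ii) Place the nucleus at $0$. Let $\varsigma=|x|^{3/2}z_m^{-1/2}$, and let $\omega$ be the cosine of the angle between $x$ and $\xi$. On $\Sigma_{2\delta}$ near the nucleus, Hamilton's equations with (1.4) and (2.1) give
$$\dot\varsigma=3\omega+O(\delta),\qquad\varsigma\dot\omega=1-\omega^2+O(\delta).$$
Therefore $Y=(\omega+\frac12)\varsigma$ satisfies
$$\dot Y=1+2\omega^2+\tfrac32\omega+O(\delta)\ge\tfrac23.$$

Split $\psi_B$ near $\{p=0\}$ into real symbols $b$ with small supports. For real $b$, the traces over positive and over negative times are complex conjugates of each other. So one time direction suffices. Reversing time if necessary, we may assume $\omega\ge-\frac14$ on $\operatorname{supp}b$. We may also assume that there
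$$Y_0+\delta't_B\le Y\le Y_0+2\delta't_B,\qquad Y_0\asymp t_B,\quad\delta'\ll t_0.$$
For large constants $K,K'$ put
$$q_1=\frac K\varsigma\Bigl(Y-Y_0-\frac{(t-\tau)_+}4\Bigr),\qquad q_2=8\Bigl(1-\frac{\varsigma-4t}{K'(t_B+T)}\Bigr).$$
Each $q_i$ satisfies (3.1) with $s=1$ where $|q_i|\le2$. Let $q$ be a smooth monotone approximation of $\min(q_1,q_2)$, equal to it when $|q_1-q_2|\ge\frac12$.

On $\Omega$ we have $ct_B\le\varsigma\le C(t_B+T)$. So $\Omega$ stays near the nucleus if $\ell_1$ and $t_1$ are small, and it lies in $\ell\ge c\ell_B$. Moreover
$$h/T\le Ch^\epsilon\inf_\Omega\rho^2,\qquad\text{because }T\ge cr_0^{3/2}.$$
Near $\operatorname{supp}b$ we have $q\ge1$ for $t\le\tau$, and $q\le-1$ for $t\ge T/4$. Lemma 3.1 gives (ii).

(iii) Apply Lemma 3.1 with $q=4e^{Kt}-\langle((x,\xi)-w(t))/\delta'\rangle$. Choose $K$ larger than the Lipschitz constant of the non-magnetic Hamiltonian field near the trajectory, and then choose $\delta'$ small. The magnetic contribution to $\dot q$ is $o(1)$. This proves the first claim. The second follows by Duhamel's formula, since the tube misses $\operatorname{supp}A$. ∎

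### 3.2. Smoothed traces

Fix an even function $k$ with $\hat k\in C_0^\infty(-1,1)$ and $\hat k=1$ on $[-\frac12,\frac12]$. Put $k_\eta=\eta^{-1}k(\cdot/\eta)$, and for $j=0,1$ put
$$F_j(\lambda)=\lambda^j1_{(-\infty,0)}(\lambda),\qquad F_{j,\eta}=F_j*k_\eta.$$
Then
$$|F_j-F_{j,\eta}|\le C_N\eta^j\langle\lambda/\eta\rangle^{-N},\qquad(F_{j,\eta}-F_{j,2\eta})(H)=\eta^jg_{h/\eta},\tag{3.2}$$
for a suitable $g$. Choose $\eta_*\asymp\rho^2\hbar^{\epsilon/4}$ of the form $2^nh$, and set
$$I_B(A,V)=\operatorname{Tr}\psi_B\bigl(F_{1,\eta_*}(H_{A,V})-F_{1,\eta_*}(H_{0,V})\bigr).$$

**Proposition 3.3.** *On $B$ we have*
$$\operatorname{tr}F_{0,\eta_*}(H)(x,x)=\frac{V^{3/2}}{3\pi^2h^3}+O(\hbar^{-1}\ell^{-3}),\tag{3.3}$$
$$|I_B(A,V)|\le Ch^{-1}\int_B\rho|\partial A|^2dx+C\rho^2\hbar^{-\epsilon}.\tag{3.4}$$
*Suppose that $V,V'$ have a common singularity $(\mathsf x_m,z_m)$, that $B$ is near it, and that $A=A'$ on $B$. Then $|I_B(A,V)-I_B(A',V')|\le C\hbar^{-1}$.*

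*Proof.* Rescale. By Proposition 2.2 we may cut $F_{j,\eta_*}$ off to a bounded interval. Use the Helffer–Sjöstrand formula with the local parametrix of $H-z$ for $|\operatorname{Im}z|\ge\hbar^{\epsilon/3}$. Each order of the parametrix gains $\hbar^{\epsilon/3}$, and the other values of $z$ are negligible. This gives an expansion $\sum_n\hbar^{n-3}c_n(x)$ of the diagonal trace.

After the shift $\xi\mapsto\xi+A(x)$, each $c_n$ is a sum of monomials in derivatives of $A$ and $V$ of total order $n$. The field $A$ does not occur undifferentiated. The coefficients are integrals $\int\xi^\beta F_{j,\eta_*}^{(i)}(|\xi|^2-V)\,d\xi$. As $V\asymp1$ and the higher moments of $k$ vanish, they are multiples of powers of $V$ modulo negligible terms.

Time reversal takes $H_{A,V}$ to $H_{-A,V}$ and preserves the diagonal trace. So we may keep only the monomials that are even in $A$. Then $c_1=0$ by parity in $\xi$. The $A$-dependent part of $c_2$ is quadratic in $\partial A$. For $n\ge3$, each $A$-dependent monomial has at least two factors coming from $A$. By (2.3) it contributes
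$$O(\hbar^{n-3}\mu^{3-n-\epsilon})=O(\hbar^{-\epsilon}).$$
This gives (3.3) and (3.4). For the last claim, the rescaled difference $V-V'$ is $O(\ell)$ with all its derivatives, and $\rho^2\ell=1$. ∎

### 3.3. Tauberian errors

For $\psi\in C_0^\infty(B)$ let $\mathsf T_j^A(\psi)=\operatorname{Tr}\psi(F_j-F_{j,\eta_*})(H)$.

**Proposition 3.4.** (i) *We have*
$$\varrho_P=\frac{V^{3/2}}{3\pi^2h^3}+O(h^{-2}\rho^2\ell^{-1})\ \text{ on }B,\qquad|\mathsf T^A_1(\psi_B)|\le Ch^{-1}\min(\ell,\ell^{-1}).$$

(ii) *If (1.5) holds and $A\to0$ locally, then $\mathsf T^A_j(\psi)=o(h^{j-2})$ for fixed $B$ and $\psi$.*

(iii) *If $\operatorname{supp}A$ shrinks to the nuclei, then $\mathsf T^A_1(\psi)-\mathsf T_1^0(\psi)=o(h^{-1})$ for fixed $B$ and $\psi$.*

*Proof.* (i) By (3.2) and Proposition 3.2(i), we may lower $\eta_*$ to $\eta\asymp\eta_B$ with a pointwise negligible error. By Proposition 2.2(i), the remaining error is $O(\eta_B^j\hbar^{-2}\ell^{-3})$ pointwise. This proves the density estimate, and the trace estimate for $\ell\ge\ell_1$. For $\ell\le\ell_1$, Proposition 3.2(ii) lets us lower $\eta$ further, to $\eta\asymp h$. The error is then $O(h\hbar^{-2})=O(h^{-1}\ell)$.

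(ii) Every rapidly decreasing function is dominated by a Schwartz function $k_1\ge0$ whose Fourier transform has arbitrarily small support. For fixed $T$ and a fixed symbol $b$, the leading term of the parametrix gives
$$\operatorname{Tr}b\,\bigl(k_1(T\cdot/h)*k_{\eta_*}\bigr)(H)=c(k_1)\,h^{-2}T^{-1}\Bigl(\int_\Sigma b+o(1)\Bigr).\tag{3.5}$$
Removing the convolution adds a dyadic sum of terms $\operatorname{Tr}b\,g_{T'}$. If $\operatorname{supp}\hat k_1$ is small enough, these are negligible by Proposition 3.2(i).

We claim that for every fixed $T$
$$\operatorname{Tr}\psi g_T=o(h^{-2}).\tag{3.6}$$
The points of $\Sigma$ that hit a nucleus within time $T$ have measure zero. Indeed, the Liouville flux through a sphere of radius $s$ about a nucleus is $O(s)$. Enclose these points and the periodic points in an open set of measure $\varepsilon$.

By compactness, $\psi$ is a sum of three kinds of terms:

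* finitely many symbols covered by Proposition 3.2(iii);
* a symbol vanishing near $\Sigma$;
* a bounded symbol $b_0$ whose restriction to $\Sigma$ is supported in the open set.

The Cauchy–Schwarz inequality and (3.5) give $|\operatorname{Tr}b_0g_T|\le C_Th^{-2}(\varepsilon+o(1))^{1/2}$. This proves (3.6).

Now fix $k_1$ dominating the functions in (3.2), and take a large dyadic $T$. By (3.6), the terms between $\eta_*$ and $h/T$ contribute $o(h^{j-2})$. Let $\psi'\ge|\psi|$ be a cut-off. By (3.5) and (3.6), the rest is at most
$$C(h/T)^j\operatorname{Tr}\psi'k_1(TH/h)\le(h/T)^jh^{-2}\bigl(CT^{-1}+o(1)\bigr).$$
Let $T\to\infty$.

(iii) Repeat the proof of (3.6), excluding only the colliding points. It shows that $\operatorname{Tr}\psi g_T$ differs by $o(h^{-2})$ from its value for $A=0$. For each of the two fields, the error at $\eta=h/T$ is $O(h^{-1}/T)$ by Proposition 2.2(i). ∎

## 4. Decoupling of singularities

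### 4.1. Contribution of one singularity

**Proposition 4.1.** *Let $r_0\le r\le h^{2/3}$, and let $A$ be admissible and $r$-smooth. Then*
$$\operatorname{Tr}^-H_{A,V}-\operatorname{Tr}^-H_{0,V}=\sum_m\mathsf N_m+\mathsf T+O\Bigl(h^{-C\epsilon}r^{-1}+h^{-1}\!\int_{d\ge r}\rho|\partial A|^2dx\Bigr),\tag{4.1}$$
*where $\mathsf T$ and $\mathsf N_m$ have the following properties.*

(i) *$\mathsf T=O(h^{-1})$. Moreover $\mathsf T=o(h^{-1})$ if (1.5) holds and $A\to0$ locally, or if $\operatorname{supp}A$ shrinks to the nuclei.*

(ii) *Let two pairs $(A,V)$ and $(A',V')$ have a common singularity $(\mathsf x_m,z_m)$, with $A=A'$ for $|x-\mathsf x_m|\le30r$. Then $|\mathsf N_m-\mathsf N_m'|\le h^{-C\epsilon}r^{-1}$.*

*Proof.* The field $A^\flat=A+\zeta(d/2r)(\hat A-A)$ is $h^2$-smooth and equals $A$ for $d\ge2r$. Let $H_s$ and $P_s$ correspond to the field $A^\flat+s(A-A^\flat)$. By the variational principle,
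$$\operatorname{Tr}^-H_{A,V}-\operatorname{Tr}^-H_{A^\flat,V}=\int_0^1\operatorname{Tr}(\partial_sH_s)P_s\,ds=\sum_{\ell_B\le3r}\int_0^1\operatorname{Tr}W_{B,s}P_s\,ds.$$
Here $W_{B,s}$ is obtained by inserting $\psi_B$ in front of $A-A^\flat$. By (2.2), it is $O(\rho^2\hbar^{2-3\epsilon})$ times an operator of the type in Proposition 2.4.

Summing over the balls near $\mathsf x_m$, define
$$\mathsf N_m=\sum_{\ell_B\le3r}\int_0^1\operatorname{Tr}W_{B,s}P_s\,ds+\sum_{\ell_B<r_0}\operatorname{Tr}\psi_B(H^-_{A^\flat,V}-H^-_{0,V})+\sum_{r_0\le\ell_B\le3r}I_B(A^\flat,V).$$
Summing over all balls with $r_0\le\ell_B\le h^{-3/5}$, define
$$\mathsf T=\sum_B\bigl(\mathsf T_1^{A^\flat}(\psi_B)-\mathsf T^0_1(\psi_B)\bigr).$$
What remains is the sum of $I_B$ over $3r<\ell_B\le h^{-3/5}$, and the zone $\ell\gtrsim h^{-3/5}$. These are covered by (3.4) and Proposition 2.2(iii). This proves (4.1).

Statement (i) follows from Proposition 3.4 by dominated convergence.

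For (ii), apply Proposition 2.4(a) with $R=10r$. A term of the first sum in $\mathsf N_m$ changes by at most
$$h^{-C\epsilon}\rho^2\hbar^2\cdot\hbar^{-2}\ell/r=h^{-C\epsilon}/r.$$
A term of the second sum changes by at most $h^{1-C\epsilon}r^{-3/2}\le h^{-C\epsilon}/r$. By Proposition 3.3, a term of the third changes by at most $C\hbar^{-1}\le Cr^{1/2}/h\le C/r$. Each sum has $O(|\log h|)$ terms. ∎

### 4.2. Decay of the minimizer

Let $r_*=100h^{2/3}$. Choose a weight $\phi\asymp\min(\ell/r_*,1)^{2/5}$ such that
$$\phi=1\ \text{ for }d\ge2r_*,\qquad|\nabla\phi|\le\tfrac25\phi/d,\qquad|\partial^\alpha\phi|\le C_\alpha\phi\,\ell^{-|\alpha|}.$$

**Proposition 4.2.** *For a minimizer $A$,*
$$J:=\int\phi^2\bigl(|\partial\hat A|^2+\ell^{-2}|\hat A|^2\bigr)dx\le C\kappa h,$$
*and $\hat A\to0$ locally. Under (1.5), $J=o(\kappa h)$.*

*Proof.* Let $r_k=2^{-k}r_*$, for those $k\ge0$ with $r_k\ge100r_0$. Take a dyadic partition $1=\chi_\flat+\sum\chi_k$ with:

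* $\chi_0$ supported in $d\ge r_*$;
* $\chi_k$ supported in $r_k\le d\le4r_k$ for $k\ge1$;
* $\chi_\flat$ supported in $d\le Cr_0$.

Put $w_k=2^{-4k/5}$, $a_k=w_k^{-1}\phi^2\chi_k\hat A$ and $r=r_k/100$.

For $0<s\le1$, the fields $A_r$ and $A_r-sa_k$ are admissible and $r$-smooth, and they agree for $d\le100r$. Let $\Theta$ bound the terms $|\mathsf T|$ for all these fields. By Proposition 2.3,
$$\mathsf E(A_r)\le\mathsf E(A_r-sa_k)+h^{-C\epsilon}r^{-1}.$$
Hence Proposition 4.1 gives
$$\frac{2s\langle\partial\hat A,\partial a_k\rangle-s^2\|\partial a_k\|^2}{\kappa h^2}\le C\bigl(\Theta+h^{-C\epsilon}r_k^{-1}+h^{-1}r_k^{-1/2}w_k^{-1}J\bigr).$$

Multiply by $\kappa h^2w_k$ and sum over $k$. We have
$$\sum w_k\|\partial a_k\|^2\le CJ,\qquad\sum hr_k^{-1/2}\le Ch^\epsilon,\qquad\sum h^2w_kr_k^{-1}\le h^{16/15-C\epsilon}.$$
By (2.1), the missing term with $\chi_\flat$ is $O(\kappa^2h^{16/15-C\epsilon})$. Thus
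$$2s\langle\partial\hat A,\partial(\phi^2\hat A)\rangle\le C(s^2+h^\epsilon)J+C\kappa\bigl(h^2\Theta+h^{16/15-C\epsilon}\bigr).$$

Apply Hardy's inequality after a logarithmic cut-off around each nucleus. It gives
$$\langle\partial\hat A,\partial(\phi^2\hat A)\rangle=\|\partial(\phi\hat A)\|^2-\bigl\||\nabla\phi|\hat A\bigr\|^2\ge\bigl(\tfrac9{25}-o(1)\bigr)\|\partial(\phi\hat A)\|^2\ge cJ.$$
Fixing $s$ small, we obtain $J\le C\kappa(h^2\Theta+h^{16/15-C\epsilon})$.

Since $\Theta=O(h^{-1})$, the first claim follows. Together with the Hölder bound (2.1), it implies that $\hat A$ and all the test fields tend to $0$ locally. Under (1.5) we may therefore take $\Theta=o(h^{-1})$. ∎

### 4.3. Decoupling

Let $V_m$ be the Thomas–Fermi potential of a neutral atom of charge $z_m$ placed at $\mathsf x_m$.

**Proposition 4.3.** *There is an admissible $h^{2/3}$-smooth field $A^\circ$, supported in $\{d\le Ch^{2/3}\}$, such that*
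$$\mathsf E(A^\circ)-\operatorname{Tr}^-H_{0,V}\le\sum_m\mathsf G(V_m,h)+o(h^{-1}).\tag{4.2}$$
*Conversely, $\mathsf G(V,h)\ge\sum_m\mathsf G(V_m,h)-Ch^{-1}$. Under (1.5) this error is $o(h^{-1})$.*

*Proof.* Take $r=h^{2/3}$. For a minimizer $A$ put $A^{(m)}=\zeta(|x-\mathsf x_m|/4r_*)A_r$. Then
$$\sum_m\|\partial A^{(m)}\|^2\le\|\partial A_r\|^2+CJ.$$
For $A_r$ and $A^{(m)}$, the last error in (4.1) is $O(h^{-2/3-C\epsilon}+h^{-4/3}J)=o(h^{-1})$.

Apply Proposition 4.1 to $(A_r,V)$ and to each $(A^{(m)},V_m)$. The terms $\mathsf N_m$ agree modulo $o(h^{-1})$. Propositions 2.3 and 4.2 now give the lower bound in both forms.

For (4.2), perform the same cut-off on a minimizer for each $V_m$, and let $A^\circ$ be the sum of the resulting fields. Each $V_m$ satisfies (1.5), so its terms $\mathsf T$ and $J/(\kappa h^2)$ are $o(h^{-1})$. For $(A^\circ,V)$ we have $\mathsf T=o(h^{-1})$ because the support shrinks to the nuclei. ∎

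## 5. Main results

### 5.1. Trace asymptotics

**Theorem 5.1.** *Let $V$ satisfy (1.3)–(1.5). Then, uniformly in $0<\kappa\le\kappa^*$,*
$$\mathsf E^*=\operatorname{Tr}^-H_{0,V}+2h^{-2}\sum_mz_m^2\bigl(S(z_m\kappa)-S(0)\bigr)+o(h^{-1}).\tag{5.1}$$
*Without (1.5) we have $\mathsf R\ge-Ch^{-1}$, and the field of Proposition 4.3 satisfies*
$$\mathsf E(A^\circ)\le\operatorname{Tr}^-H_{0,V}+\mathsf sh^{-2}+o(h^{-1}).\tag{5.2}$$

*Proof.* By Proposition 4.3 it suffices to prove (5.1) for $V=V_m$, with $\mathsf x_m=0$.

The potential $V'(x)=4V(4x)$ has the same singularity and satisfies (1.5). So Proposition 4.3 gives $\mathsf G(V',h)=\mathsf G(V,h)+o(h^{-1})$. On the other hand, the substitution $x\mapsto4x$, $A\mapsto2A(4\,\cdot)$ preserves $\|\partial A\|$ and shows that $\mathsf G(V,h)=\frac14\mathsf G(V',h/2)$. Therefore, uniformly in $\kappa$,
$$h^2\mathsf G(V,h)=(h/2)^2\,\mathsf G(V,h/2)+o(h).$$
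Sum this over $h,h/2,h/4,\dots$ and identify the limit by (1.6). We get $h^2\mathsf G(V,h)=\mathsf s+o(h)$. ∎

### 5.2. A periodic example

The Tietz potential $V=|x|^{-1}(1+|x|)^{-2}$ is a classical approximation to the Thomas–Fermi potential. It satisfies (1.3)–(1.4) with $\nu=\frac32$. Its non-radial zero-energy orbits are all closed, and its zero modes are explicit [DO].

**Theorem 5.2.** *For this potential there is $c>0$ such that $\mathsf R\le-ch^{-1}$ whenever $h^{-2}=n(n+1)$, the integer $n$ is large, and $h\le\kappa\le\kappa^*$.*

*Proof.* Write $r=|x|$. For $n/4\le l\le(n-1)/2$, consider
$$\Phi_{lm}=r^{-1/2}P_n^{2l+1}\Bigl(\frac{r-1}{r+1}\Bigr)Y_{lm}.$$
These functions lie in $L^2$ and solve $h^2\Delta\Phi+V\Phi=0$; the radial equation is Legendre's equation. Normalize them. Multiplying the equation by $r^2\bar\Phi$ gives
$$\int r^2V|\Phi_{lm}|^2\ge h^2\bigl(l(l+1)-1\bigr)\ge\tfrac1{20}.$$
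Since $r^2V=r(1+r)^{-2}$, a fixed part of their mass lies in the shell $10^{-2}\le r\le10^2$. By the Agmon estimate they are negligible on $\operatorname{supp}A^\circ$, together with their gradients.

Let $Q_\pm$ project onto these functions with $\pm m>0$ and both spins, and put $Q=Q_++Q_-$. For $H=H_{A^\circ,V}$ the operator $HQ$ is negligible. So the states
$$\gamma_\pm=(1-Q)P(1-Q)+Q_\pm$$
have energy $\operatorname{Tr}^-H$ modulo negligible terms.

Let $\chi\in C_0^\infty(0,\infty)$ be non-negative and equal to $1$ on the shell. Put $a=\chi(r)\,e_3\times x$. Then
$$H_{A^\circ\pm sha,V}=H\mp shW+s^2h^2|a|^2,\qquad W=2h\chi\,(x\times D)_3+h\boldsymbol\sigma\cdot\operatorname{curl}a.$$
Summing $h|m|$ over the modes gives
$$\operatorname{Tr}W(Q_+-Q_-)\ge chn^3\ge ch^{-2}.$$
Also $\operatorname{Tr}|a|^2\gamma_\pm\le Ch^{-3}$.

Average the energies of the two pairs $(A^\circ\pm sha,\gamma_\pm)$. The current of $(1-Q)P(1-Q)$ cancels, and modulo negligible terms
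$$\mathsf E^*\le\mathsf E(A^\circ)-csh^{-1}+Cs^2(h^{-1}+\kappa^{-1}).$$
Fix $s$ small and use (5.2). ∎

### 5.3. Ground state energy

Let $\sum z_m=1$. On $\bigwedge^ZL^2(\mathbb R^3,\mathbb C^2)$ consider
$$\mathsf H_A=\sum_j\Bigl(\bigl((D_j-A(x_j))\cdot\boldsymbol\sigma_j\bigr)^2-\sum_m\frac{Zz_m}{|x_j-Z^{-1/3}\mathsf x_m|}\Bigr)+\sum_{j<k}\frac1{|x_j-x_k|}.$$
Put
$$\mathcal E(Z,\alpha)=\inf_A\Bigl(\inf\operatorname{Spec}\mathsf H_A+\frac{\|\partial A\|^2}{8\pi\alpha^2}\Bigr),\qquad\mathcal E(Z,0)=\inf\operatorname{Spec}\mathsf H_0.$$
Let $h=Z^{-1/3}$ and $\kappa=8\pi Z\alpha^2$. Measure lengths in units $Z^{-1/3}$ and energies in units $Z^{4/3}$. Then the kinetic and field energies are those of (1.1)–(1.2), and the repulsion acquires the factor $h^3$.

Let $V$ be the Thomas–Fermi potential and $\bar\varrho=V^{3/2}/(3\pi^2h^3)$. Then
$$\int\bar\varrho=h^{-3},\qquad V=\sum_m z_m|x-\mathsf x_m|^{-1}-h^3\bar\varrho*|x|^{-1}.$$
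Write
$$\mathsf D(f)=\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy,\qquad\mathsf X(\gamma)=\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,dx\,dy,$$
where $|\gamma(x,y)|^2$ is summed over spins.

**Lemma 5.3.** *Let the fields $A$ form a relatively compact family in $L^5_{\rm loc}$. Let $0\le\gamma\le1$ satisfy*
$$\operatorname{Tr}\gamma\le h^{-3},\qquad\operatorname{Tr}h^2D^2\gamma\le Ch^{-3},\qquad\operatorname{Tr}H_{A,V}\gamma\le\operatorname{Tr}^-H_{0,V}+o(h^{-3}).$$
*Then $\operatorname{Tr}(\gamma-\gamma^2)=o(h^{-3})$ and $h^4\mathsf X(\gamma)\to\mathsf X_0$, where $\mathsf X_0$ depends only on $V$.*

*Proof.* Let $K_h(x,y)=h^3\gamma(x+hy/2,x-hy/2)$, and let $w_h$ be its Fourier transform in $y$. Then
$$\|w_h\|_2^2=(2\pi h)^3\operatorname{Tr}\gamma^2\le(2\pi)^3.$$
Along a subsequence, $A\to A_\infty$ in $L^5_{\rm loc}$ and $w_h\rightharpoonup w$ in $L^2$, with $0\le w\le1$.

By the Lieb–Thirring inequality, $h^3\varrho_\gamma$ is bounded in $L^{5/3}$. Since $V\in L^{5/2}$, the potential energy converges. The same bound allows us to replace $A$, on any compact set, by a smooth approximation of $A_\infty$. Lower semicontinuity of the kinetic energy and Weyl's law then give
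$$\iint\bigl(|\xi-A_\infty|^2-V\bigr)\operatorname{tr}w\le2\iint\min(|\xi|^2-V,0).$$
Hence $w$ is the identity matrix times the indicator of $\{|\xi-A_\infty|^2<V\}$.

It follows that $\|w\|_2^2=(2\pi)^3$. So the convergence is strong and $h^3\operatorname{Tr}\gamma^2\to1$, which is the first claim.

Finally, $h^4\mathsf X(\gamma)=\iint|K_h|^2|y|^{-1}$, and $\iint|K_h|^2|y|^{-2}\le C$ by Hardy's inequality. So $h^4\mathsf X(\gamma)$ converges. Its limit does not depend on $A_\infty$, which only changes the phase of $\lim K_h$. ∎

**Theorem 5.4.** *Let the Thomas–Fermi potential satisfy (1.5); this is always so for $M=1$. Then, uniformly for $\kappa=8\pi Z\alpha^2\le\kappa^*$,*
$$\mathcal E(Z,\alpha)=\mathcal E(Z,0)+2Z^2\sum_mz_m^2\bigl(S(z_m\kappa)-S(0)\bigr)+o(Z^{5/3}).\tag{5.3}$$
*For $M=1$, combining this with the non-magnetic theorem [FS2, I2] gives (1.7).*

*Proof.* We show that, also for $\alpha=0$ (where $A=0$ and $\mathsf s=0$),
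$$Z^{-4/3}\mathcal E(Z,\alpha)=\operatorname{Tr}^-H_{0,V}+\mathsf sh^{-2}-\tfrac12h^3\mathsf D(\bar\varrho)-\tfrac12\mathsf X_0h^{-1}+o(h^{-1}).\tag{5.4}$$

*Estimate from above.* Let $P$ correspond to $A^\circ$. Put $R=h^{-3/10}$, $\chi=\zeta(d/R)$ and $\gamma=\chi P\chi$. By (2.7) and Proposition 2.2,
$$\operatorname{Tr}H\gamma\le\operatorname{Tr}^-H+O(h^{-3}R^{-7})=\operatorname{Tr}^-H+o(h^{-1}).$$

For $Ch^{2/3}\le\ell\le R$, Proposition 3.4(i) gives
$$h^2|\varrho_P-\bar\varrho|\le C\rho^2\ell^{-1},$$
and the right side is dominated by a fixed function in $L^1\cap L^{6/5}$. By (3.3) and Proposition 3.4(ii), $h^2(\varrho_P-\bar\varrho)$ tends weakly to $0$ away from the nuclei. So the Coulomb energy of this part of $\varrho_P-\bar\varrho$ is $o(h^{-4})$.

For $\ell_B\le Ch^{2/3}$ we have
$$\|\varrho_P-\bar\varrho\|_{L^1(B)}\le h^{-C\epsilon}\hbar^{-2}.$$
If $\ell_B\ge r_0$, this follows by comparing $A^\circ$ with $(A^\circ)^\flat$ through Proposition 2.4(b), and then using Proposition 3.4(i). If $\ell_B<r_0$, it follows from Proposition 2.2(ii). Interpolating with the pointwise bound on $\varrho_P$ gives
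$$\|\varrho_P-\bar\varrho\|_{L^{6/5}(B)}\le h^{-13/6-C\epsilon}\ell^{7/12}.$$
The sum over these balls is $O(h^{-16/9-C\epsilon})=o(h^{-2})$.

Finally,
$$\|(1-\chi^2)\bar\varrho\|_{6/5}\le Ch^{-3}R^{-7/2}=o(h^{-2}),\qquad\int(1-\chi^2)\bar\varrho\asymp h^{-3}R^{-3}\gg h^{-2}.$$
Consequently $\mathsf D(\varrho_\gamma-\bar\varrho)=o(h^{-4})$ and $\operatorname{Tr}\gamma\le h^{-3}$.

Send the missing charge to infinity. Lieb's variational principle [L2] then bounds $Z^{-4/3}\mathcal E$ by
$$\operatorname{Tr}H\gamma+\frac{\|\partial A^\circ\|^2}{\kappa h^2}+\frac{h^3}2\bigl(\mathsf D(\varrho_\gamma-\bar\varrho)-\mathsf D(\bar\varrho)-\mathsf X(\gamma)\bigr).$$
Lemma 5.3 applies to $\gamma$, since $A^\circ\to0$ in $L^5$ and $H\ge\frac12h^2D^2-CV$. With (5.2), this proves the upper bound in (5.4).

*Estimate from below.* Let $(\Psi,A)$ minimize the scaled energy within $1$. Let $\gamma$ and $\varrho$ be the density matrix and density of $\Psi$. Put $\beta=\|\partial A\|$, and let $\mathsf K_A$ and $\mathsf K_0$ be the kinetic energies of $\gamma$ with and without the field.

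The Sobolev, Hölder and Lieb–Thirring inequalities give
$$\int|A|^2\varrho\le C\beta^2h^{-3/2}\mathsf K_0^{1/2},\qquad h^3\!\int\varrho^{4/3}\le Ch^{1/2}\mathsf K_0^{1/2}.$$
Since $\mathsf K_0\le2\mathsf K_A+2\int|A|^2\varrho$, we get $\mathsf K_0\le C(\mathsf K_A+\beta^4h^{-3})$.

By the Lieb–Oxford inequality [LO], the unscaled repulsion is at least $\frac12\mathsf D(\varrho)-C\int\varrho^{4/3}$. Together with the upper bound just proved, this gives
$$\operatorname{Tr}H_{A,V}\gamma+\frac{\beta^2}{\kappa h^2}\le\operatorname{Tr}^-H_{0,V}+Ch^{1/2}\mathsf K_A^{1/2}+Ch^{-1}(1+\beta^2).\tag{5.5}$$

Decrease $\kappa^*$ so that Theorem 5.1 applies also to $2V$ and to $2\kappa$.

* Applied to $2V$, it bounds the left side of (5.5) from below by $\frac12\mathsf K_A+\beta^2/(2\kappa h^2)-Ch^{-3}$. So $\mathsf K_A\le Ch^{-3}$.
* Applied with $2\kappa$, it bounds the same quantity from below by $\operatorname{Tr}^-H_{0,V}+\beta^2/(2\kappa h^2)-Ch^{-2}$. So $\beta\le C$.

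Thus Lemma 5.3 applies.

We now use Bach's inequality [B]; see also [GS]. For an orthogonal projector $Q$ and $N_Q=\sum_jQ_j$, it states that
$$\langle N_Q(N_Q-1)\rangle_\Psi\ge(\operatorname{Tr}Q\gamma)^2-\operatorname{Tr}(Q\gamma)^2-C\operatorname{Tr}(Q\gamma)\min\bigl\{1,(\operatorname{Tr}Q(\gamma-\gamma^2))^{1/2}\bigr\}.$$
Take $Q=1_{B(y,s)}$ and integrate with the Fefferman–de la Llave formula
$$|x-x'|^{-1}=\pi^{-1}\iint1_{B(y,s)}(x)\,1_{B(y,s)}(x')\,s^{-5}\,dy\,ds.$$
Let $\varrho'\le\varrho$ be the density of $\gamma-\gamma^2$, and let $*$ denote the maximal function. Integration in $s$ bounds the error term by
$$C\int\varrho^*(\varrho'^*)^{1/3}\le C\|\varrho\|_{4/3}\|\varrho'\|_{4/3}^{1/3}=o(h^{-4}).$$
Here we used $\|\varrho'\|_1=o(h^{-3})$ and $\|\varrho\|_1+\|\varrho\|_{5/3}\le Ch^{-3}$. Therefore
$$Z^{-4/3}\mathcal E\ge\mathsf E^*+\frac{h^3}2\bigl(\mathsf D(\varrho-\bar\varrho)-\mathsf D(\bar\varrho)-\mathsf X(\gamma)\bigr)-o(h^{-1}).$$
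Theorem 5.1, Lemma 5.3 and $\mathsf D\ge0$ complete the proof of (5.4), and hence of (5.3). ∎

### 5.4. Problems and remarks

**Remark 5.5.** (i) Comparing the two bounds in the last proof gives $\mathsf D(\varrho_\Psi-\varrho^{\rm TF})=o(Z^{5/3})$, in the original units, for near-minimizers.

(ii) We treat only small $\kappa$, as in [EFS, I1], and only neutral systems. For molecules, (1.5) is an assumption that we do not verify. The remainder is $o(h^{-1})$; we do not obtain the power saving that [I1] also mentions.

**Problem 5.6.** (i) Find the order of $\mathsf R$ for the Thomas–Fermi atom.

(ii) When (1.5) fails, compute the $h^{-1}$ term of $\mathsf E^*$. The proof of Theorem 5.2 suggests that it arises from minimizing over the magnetic fluxes through the closed orbits.
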